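\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\RR}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gate}{\operatorname{Gate}}
\newcommand{\connectivity}{\textsc{Connectivity}\xspace}
\newcommand{\dconnected}{\textsc{DConnectivity}\xspace}

\title{Connectivity with Uncertainty Regions\\ in Single-Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\GG_\delta(\mathcal X)$ be the graph that joins two points of a planar set $\mathcal X$ when they are at most $\delta$ apart. Given $n-k$ points and $k$ regions, we want the smallest $\delta$ for which one point can be picked from each region so that this graph, on all $n$ points, is connected. For line segments, Cabello and Gajser solved the problem with $k^{O(k)}n\log n$ operations on algebraic numbers.

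We give a deterministic exact algorithm with running time $2^{O(k)}n\log n$, including the cost of handling algebraic numbers. It works for all compact semialgebraic regions of constant complexity, convex or not. In particular, it solves the Euclidean bottleneck Steiner tree problem in $2^{O(k)}n\log n$ time, where the best previous bound was $k^{O(k)}n^{O(1)}$. Already for segments, a bound of $2^{O(k^{1-\eps})}n^{O(1)}$ would give an algorithm for 3SAT with running time $2^{O(s^{1-\eps})}$ on formulas of size $s$.
\end{abstract}

\section{Introduction}

A network of devices with a common range $\delta$ is usually modelled by the graph $\GG_\delta(\mathcal X)$. Its vertices are the positions $\mathcal X\subset\RR^2$ of the devices, and its edges are the pairs at distance at most $\delta$. When a few positions are uncertain, or may be chosen within limits, asking for the smallest range that connects the network leads to the following problem.
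\begin{quote}
\connectivity\\
The input consists of regions $U_1,\dots,U_k$ and a set $\PP$ of $n-k$ points in the plane. Compute
\[
\delta^*=\min\{\delta\mid \GG_\delta(\PP\cup\{p_1,\dots,p_k\})\text{ is connected for some }p_i\in U_i\}.
\]
\end{quote}
We call $(p_1,\dots,p_k)$ a \emph{placement}; its points may coincide. In the decision version, \dconnected, we are also given $\delta$ and ask whether $\delta\ge\delta^*$.

A \emph{region} is a non-empty compact set given by a Boolean combination of $O(1)$ polynomial inequalities of degree $O(1)$. Examples are segments, disks, annuli, pairs of points, and polygons with a bounded number of sides. Hidden constants depend only on these two bounds.

\paragraph{Related work.}
The problem is due to Chambers et al.~\cite{Chambers}. They proved it NP-hard for segments and for squares, and solved it for segments, up to fixed precision, in time polynomial in $n$ for fixed $k$. Cabello and Gajser~\cite{CG} showed that for segments it is fixed-parameter tractable. Their algorithm tries each of the $k^{O(k)}$ trees that can describe how the segments connect the clusters of $\PP$. It performs $k^{O(k)}n\log n$ operations on algebraic numbers, and takes $f(k)\,n\log n$ time for an unspecified computable $f$. They also point out that the method of Brazil et al.~\cite{Brazil} reduces the case of convex regions to $O(n^{2k})$ quasiconvex programs.

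If the $k$ points are unconstrained, we get the Euclidean bottleneck Steiner tree problem. Bae, Lee and Choi~\cite{BLC} solved it in $O(n\log n)$ time for $k=1$ and in $O(n^2)$ time for $k=2$, and Bae et al.~\cite{BCLT} in $f(k)(n^k+n\log n)$ time in general. Bandyapadhyay et al.~\cite{BLLSX} obtained $k^{O(k)}n^{O(1)}$. This is the best bound that we know of, and it is the one used in the recent work of Woo and Shin~\cite{WS}. A bound of $2^{O(k)}n^{O(1)}$ is known when the Steiner points must come from a given finite set~\cite{Bhore}.

\paragraph{Our results.}
We solve \connectivity deterministically in $2^{O(k)}n\log n$ time (Theorem~\ref{thm:main}). Compared with~\cite{CG}, the factor $k^{O(k)}$ becomes $2^{O(k)}$, segments become arbitrary regions, and all work on algebraic numbers is paid for. The same bound follows for bottleneck Steiner trees (Corollary~\ref{cor:steiner}). The decision version takes $2^{O(k)}n$ time after $O(n\log n)$ preprocessing (Theorem~\ref{thm:decision}).

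Several ingredients come from earlier work. The reduction to $O(k)$ clusters and the bottom-up computation of feasible positions appear in~\cite{BCLT,CG}, and parametric search was applied to this problem in~\cite{CG}. Confining each point to a small grid cell, so that the feasible regions are well behaved, is the idea of~\cite{BLLSX}. We replace the enumeration of trees by a dynamic program over subsets, in the manner of Dreyfus and Wagner~\cite{DW}.

The difficulty is that each set computed by such a program is a union over up to $k^{\Theta(k)}$ trees. Our main contribution is a proof that the relevant boundaries nevertheless have complexity $2^{O(k)}n$. It rests on the following observations.
\begin{itemize}
\item The boundaries are traced by chains of edges of length exactly $\delta$.
\item A point where such a chain branches or turns noticeably is locally unique, once two subsets and two approximate directions are fixed.
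\item Elsewhere the chain is almost straight, and it bends only where it crosses the boundary of a region almost perpendicularly. The order of these crossings is forced, so a subset encodes them and no permutation is needed.
\item Chains that pass through the same subsets do not cross. This removes the factors that are typical of upper envelopes.
\end{itemize}

For constant $k$, the bound $O(n\log n)$ is optimal in the algebraic decision tree model~\cite{CG}. Concerning $k$, we give a reduction of linear size from 3SAT to the case of segments (Theorem~\ref{thm:lower}). Hence the exponent $O(k)$ cannot be lowered to $O(k^{1-\eps})$ under the weak exponential time hypothesis.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the model of computation and Section~\ref{sec:geometry} collects geometric tools. Section~\ref{sec:dp} sets up the dynamic program, Section~\ref{sec:fronts} bounds the complexity of its sets, and Section~\ref{sec:decision} computes them. Section~\ref{sec:param} solves the optimization problem. The lower bound is in Section~\ref{sec:lower}, and open questions are in Section~\ref{sec:conclusions}.

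\section{Notation, numbers and preliminary results}\label{sec:prelim}

\subsection{Notation}
We write $d(x,Y)$ for the distance from a point $x$ to a set $Y$, and $\oplus$ for the Minkowski sum. The closed disk of radius $\delta$ about the origin is $D$, and the circle with center $w$ and radius $t$ is $S(w,t)$. A \emph{chord} of a curve is a vector joining two distinct points on it. We assume $n\ge2$.

We use basic semialgebraic geometry~\cite{BPR} freely. A set defined by a first-order formula of constant size has $O(1)$ connected components, and a quantifier-free definition of constant size can be computed for it in constant time. Choices can be made semialgebraically. A semialgebraic function of one variable is analytic outside a finite set.

\subsection{Representation of numbers}
Running times refer to a real RAM with the four arithmetic operations and comparisons. Constructed points are kept symbolically. A \emph{description of size $m$} of a point or number is a conjunction of $m$ quantifier-free formulas of constant size, in $\delta$, the coordinates of the point, and auxiliary variables. For the value of $\delta$ at hand, the point must be the only one for which the conjunction can be satisfied.

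A \emph{primitive} evaluates a first-order formula of constant size at $\delta$ and at $O(1)$ points with descriptions of size $O(k)$. An \emph{algebraic number} is given by a polynomial of degree $2^{O(k)}$ and the rank of one of its real roots.

\begin{lemma}\label{lem:primitive}
Two algebraic numbers can be compared in $2^{O(k)}$ time. For each primitive, we can compute in $2^{O(k)}$ time a sorted list of algebraic numbers such that the outcome depends only on how $\delta$ compares with them, together with the outcome in each case.
\end{lemma}
\begin{proof}
Real roots of univariate polynomials can be ordered, and the signs of other polynomials at and between them determined, with polynomially many operations~\cite[Chapter 10]{BPR}.

After eliminating the quantifiers of its own formula, a primitive asks whether $O(k)$ formulas of constant size have a common solution. Each of them can be turned into one equation with $O(1)$ new variables: write $g\ge0$ as $g=z^2$ and $g>0$ as $gz^2=1$, and use products for disjunctions and sums of squares for conjunctions. So the primitive has the form $\exists X\in\RR^m: H(X,\delta)=0$, where $m=O(k)$ and $H$ has constant degree. By~\cite[Theorem 14.16]{BPR}, an equivalent quantifier-free formula in $\delta$, with polynomials of degree $2^{O(m)}$, can be computed with $2^{O(m)}$ operations. The list consists of their real roots.
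\end{proof}

\subsection{Minimum trees and envelopes}
The graph $\GG_\delta(\mathcal X)$ is connected exactly when a minimum spanning tree (MST) of $\mathcal X$ has no edge longer than $\delta$. An MST can be computed in $O(n\log n)$ time~\cite{dB}. The next claim is in~\cite{MS}; coinciding points are handled by perturbing them and passing to a limit.

\begin{claim}\label{cl:mst}
Every finite multiset of points in the plane has an MST of maximum degree at most $5$. In any MST, two adjacent edges of positive length form an angle of at least $\pi/3$.
\end{claim}

We also need a weak form of the bound on Davenport--Schinzel sequences of order four~\cite{SA}.

\begin{claim}\label{cl:ds}
Consider $m\ge2$ continuous functions, each defined on an interval, whose graphs meet pairwise at most twice. Their upper envelope has $O(m\log m)$ pieces.
\end{claim}

\section{Geometric tools}\label{sec:geometry}

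In Sections~\ref{sec:geometry}--\ref{sec:decision} we assume $\delta>0$ and take $\delta$ as the unit of length.

\paragraph{Arcs and offsets.}
Cut the boundary of each region into $O(1)$ points, the \emph{corners}, and $O(1)$ open analytic curves, the \emph{arcs}. We do this so that along each arc the tangent direction is monotone and varies by at most $\pi/4$. Near a point of an arc, the boundary of its region coincides with the arc. Later we work in a square carrying a grid with $O(k)$ lines. These lines, cut off outside the square, then count as arcs too. In any case there are $O(k)$ arcs.

Let $\nu$ be a continuous unit normal along an arc $\gamma$. For an integer $t$ with $|t|\le k$, the \emph{offset} $\gamma_t$ is the closure of the image of
\begin{equation}\label{eq:offset}
q\mapsto q+t\nu(q),\qquad q\in\gamma .
\end{equation}
The derivative of this map is perpendicular to $\nu(q)$.

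\paragraph{Special points.}
A \emph{curve} will mean an offset or a circle. A \emph{vertex} of two curves, possibly equal, is a common point near which they are not one and the same $C^1$ curve without endpoints. Two curves have $O(1)$ vertices. The following points are \emph{special}:
\begin{itemize}
\item the corners, and the vertices of any two offsets;
\item for each offset, the limits of~\eqref{eq:offset} at the ends of $\gamma$, the images of the points where the derivative of~\eqref{eq:offset} vanishes, and the local minima in lexicographic order.
\end{itemize}
There are $O(k^4)$ special points, each with a description of constant size. We record two facts. The first is immediate, and the second holds because~\eqref{eq:offset} is analytic.
\begin{itemize}
\item[(O1)] Near a non-special point, all offsets through it coincide with one smooth curve.
\item[(O2)] An offset with infinitely many points on a circle is contained in that circle.
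\end{itemize}

\paragraph{Normals.}
Let $Y$ be compact and let $u$ be a unit vector. We call $u$ an \emph{outgoing normal} of $Y$ at $x$ if $x\in Y$ and $d(x+u,Y)=1$. We call it an \emph{incoming normal} of $Y$ at $x$ if $x-u\in Y$ and $d(x,Y)=1$. If $Y$ contains a smooth curve through $x$, then every outgoing normal at $x$ is perpendicular to that curve.

\begin{lemma}\label{lem:normals}
Let $u$ at $x$ and $u'$ at $x'$ be two outgoing normals of the same set, two incoming normals of the same set, or two unit normals of the same arc. If $|x-x'|\le\theta$ and $|u-u'|\le\theta$, where $\theta\le1/10$, then $|\langle u,x'-x\rangle|\le2\theta|x'-x|$.
\end{lemma}
\begin{proof}
Put $z=x'-x$. For outgoing normals we have $|x+u-x'|\ge1$ and $|x'+u'-x|\ge1$. That is, $\langle u,z\rangle\le|z|^2/2$ and $\langle u',z\rangle\ge-|z|^2/2$. Since $|\langle u-u',z\rangle|\le\theta|z|$, the bound follows. For incoming normals, apply the same computation to $-u$ and $-u'$. On an arc, the normal at some point between $x$ and $x'$ is perpendicular to $z$, and by monotonicity it differs from $u$ by at most $\theta$.
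\end{proof}

The next lemma reduces the case $\PP=\emptyset$ to the case $\PP\ne\emptyset$. No grid is involved in it.

\begin{lemma}\label{lem:anchor}
If $\PP=\emptyset$ and $\delta\ge\delta^*$, then some connected placement contains a special point.
\end{lemma}
\begin{proof}
Fix a spanning tree of the graph of a connected placement, rooted at index $1$. Define compact sets $X_i=U_i\cap\bigcap_j(X_j\oplus D)$, where $j$ ranges over the children of $i$. Among the placements in which all edges of this tree have length at most $1$, take one in which $p_1$ is the lexicographic minimum of $X_1$. Suppose that no $p_i$ is special.

We show by induction that $X_i$ contains a neighborhood of $p_i$, either in the plane or in an offset $\gamma_t$ through $p_i$ with $|t|$ at most the height of $i$. By (O1), it suffices to show this for $U_i$, where it is clear, and for each set $X_j\oplus D$.

If $d(p_i,X_j)<1$, then $X_j\oplus D$ is a neighborhood of $p_i$. Otherwise $p_i-p_j$ is an outgoing normal of $X_j$ at $p_j$. Then $p_j$ is not interior to $X_j$, so $X_j$ contains a neighborhood of $p_j=q+t\nu(q)$ in some $\gamma_t$, and $p_i-p_j=\pm\nu(q)$. Hence $X_j\oplus D$ contains the points $q'+(t\pm1)\nu(q')$ for all $q'$ near $q$. As $p_i$ is not special, these points form a neighborhood of $p_i$ in $\gamma_{t\pm1}$.

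At the root we conclude that $p_1$ is interior to $X_1$ or is a local lexicographic minimum of an offset. Both are impossible.
\end{proof}

\section{A dynamic program over subsets}\label{sec:dp}

Assume that $\PP\ne\emptyset$ and $k\ge1$. The decision algorithm has four steps.

\paragraph{DStep 1: clusters.}
The \emph{clusters} are the components of $\GG_\delta(\PP)$. We obtain them by deleting the edges longer than $\delta$ from an MST of $\PP$. Among any six points of a unit disk, two are at distance at most $1$, so a placed point is adjacent to at most five clusters. If there are more than $5k$ clusters, we answer \textsl{FALSE}.

Otherwise let $V$ be the family of all regions and clusters, so that $|V|\le6k$. A subfamily of $V$ is \emph{connectable} if some placement of its regions forms a connected graph together with its clusters. We must decide whether $V$ is connectable.

Suppose that it is. Let $T$ be an MST, as in Claim~\ref{cl:mst}, of $\PP$ together with a placement that connects it. Take a component of the subgraph of $T$ induced by the placed points. For each cluster adjacent to this component in $T$, add one edge of $T$ leading to that cluster. We call the resulting tree, and also the family of its regions and clusters, a \emph{block}. A block contains a point of $\PP$ and has diameter at most $k+1$. The blocks partition the regions and cover the clusters. They can be ordered so that each block after the first shares a cluster with an earlier one.

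\paragraph{DStep 2: windows.}
Let $\eta$ be the reciprocal of a sufficiently large absolute integer constant. Fix any $\delta_0\in[\delta/2,\delta]$ and put $L=2(k+1)\delta_0$. Cover $\PP$ greedily by disjoint half-open vertical strips of width $L$, and likewise by horizontal strips. Whenever the intersection of a vertical and a horizontal strip contains a point of $\PP$, enlarge it by $L$ on all sides to get a closed square, called a \emph{window}.

Every block lies in a window, and every point lies in at most $16$ windows. If $n_\omega\ge1$ is the number of points of $\PP$ in window $\omega$, then $\sum_\omega n_\omega=O(n)$. We divide each window into $O(k^2)$ closed square \emph{cells} of side $\eta\delta_0$.

\paragraph{DStep 3: feasible sets.}
This step is done separately in each window. A \emph{state} is a triple $\sigma=(A,Q,Q')$, where $\emptyset\ne A\subseteq V$ and $Q,Q'$ are cells at distance at most $1$. It stands for a tree on $A$ whose root is in $Q$ and whose parent will be in $Q'$. Let $\kappa(\sigma)$ be the number of regions in $A$.

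The state is \emph{loose} if all distances between $Q$ and $Q'$ are smaller than $1$, and \emph{tight} otherwise. For a tight state, all these distances are $1\pm O(\eta)$, and we let $e_\sigma$ be the unit vector pointing from the center of $Q$ to the center of $Q'$.

A \emph{rule} $r$ for $\sigma$ consists of a region $U\in A$ and at most five states $\tau_j=(A_j,Q_j,Q)$, its \emph{children}, where the $A_j$ partition $A\setminus\{U\}$. It must satisfy the following \emph{angle condition}:
\begin{quote}
The vectors $-e_\tau$ for the tight children $\tau$, together with $e_\sigma$ if $\sigma$ is tight, pairwise form angles of at least $\pi/4$.
\end{quote}
A window has $2^{O(k)}$ states and rules. If $A$ consists of a single cluster $C$, put $Y_\sigma=C\cap Q$. Otherwise put
\[
Y_\sigma=\bigcup_{r\text{ rule for }\sigma}Z_r,\qquad\text{where}\qquad Z_r=(U\cap Q)\cap\bigcap_{\tau\text{ child in }r}(Y_\tau\oplus D).
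\]
These sets are compact and semialgebraic. We \emph{accept} $A$ if $Y_{(A,Q,Q)}\neq\emptyset$ for some cell $Q$ of some window. Section~\ref{sec:decision} explains how to test this.

\paragraph{DStep 4: gluing.}
Close the collection of accepted families under the following operation: take the union of two families that share a cluster and share no region. Answer \textsl{TRUE} if $V$ is obtained, and \textsl{FALSE} otherwise. This takes $2^{O(k)}$ time.

\begin{lemma}\label{lem:correct}
The answer is \textsl{TRUE} if and only if $\delta\ge\delta^*$.
\end{lemma}
\begin{proof}
By induction, each point of $Y_{(A,Q,Q')}$ belongs to a connected graph formed by the clusters of $A$ and a placement of the regions of $A$. So accepted families are connectable, and the operation of DStep~4 preserves this property.

Conversely, let $\delta\ge\delta^*$. It suffices to show that each block is accepted. Root the block at a placed point and assign to each of its points a cell containing it, in one window. Each point then defines a state, made of its subtree, its cell and the cell of its parent; for the root we repeat its own cell. An edge of a tight state has, up to an angle $O(\eta)$, the direction given by that state. So Claim~\ref{cl:mst} implies the angle condition. By induction from the leaves, each point lies in the set $Y_\sigma$ of its state.
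\end{proof}

\section{The complexity of fronts}\label{sec:fronts}

Fix a window $\omega$. We write $u\approx u'$ when two vectors form an angle $O(\sqrt\eta)$, with an absolute constant, and we use \emph{nearly} in the same sense. We choose $\eta$ so small that all these angles are below $\pi/100$.

\subsection{Fronts and rays}
Let $\sigma=(A,Q,Q')$ be tight, with $Y_\sigma\ne\emptyset$. Take coordinates in which the origin is the center of $Q'$ and $e_\sigma$ points upwards. For $y=(y_1,y_2)\in Q$ and $|\xi|\le\sqrt\eta$, put
\[
g_y(\xi)=y_2+\sqrt{1-(\xi-y_1)^2},\qquad f_\sigma(\xi)=\max_{y\in Y_\sigma}g_y(\xi).
\]
The graph $\Gamma_\sigma$ of $f_\sigma$ is the \emph{front} of $\sigma$. Since $Q$ is within $O(\eta)$ of $(0,-1)$, we have the following properties.
\begin{itemize}
\item Every $x\in\Gamma_\sigma$ satisfies $d(x,Y_\sigma)=1$, and $x-y\approx e_\sigma$ for all $y\in Y_\sigma$.
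\item All chords of $\Gamma_\sigma$ are nearly perpendicular to $e_\sigma$.
\item Near $Q'$, the points below $\Gamma_\sigma$ are at distance less than $1$ from $Y_\sigma$, and the points above it are at distance more than $1$.
\end{itemize}

Let $r$ be a rule and $y\in Z_r$. The \emph{constraints} of $r$ are $U\cap Q$ and the children. The first is \emph{active} at $y$ if $y$ is on its boundary. A child $\tau$ is \emph{active} if $d(y,Y_\tau)=1$; then $\tau$ is tight and $y\in\Gamma_\tau$. A constraint that is not active holds in a neighborhood of $y$.

Define $\Gate(\tau,\sigma)$ as follows. A point $y$ belongs to it if, for some rule of $\sigma$ having $\tau$ as a child, $y$ is interior to $U\cap Q$ and $d(y,Y_\rho)<1$ for all other children $\rho$. This set is open, and
\begin{equation}\label{eq:gate}
\Gate(\tau,\sigma)\cap(Y_\tau\oplus D)\subseteq Y_\sigma .
\end{equation}

A \emph{source} of $\sigma$ is a point of $Y_\sigma$ that is at distance $1$ from infinitely many points of $\Gamma_\sigma$. A \emph{ray} of $\sigma$ of \emph{length} $t\ge1$ consists of tight states $\sigma_0,\dots,\sigma_{t-1}=\sigma$, a source $w$ of $\sigma_0$, and a unit vector $u$, such that the points $y_s=w+su$ satisfy
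\[
y_s\in\Gamma_{\sigma_{s-1}}\quad(1\le s\le t),\qquad y_s\in\Gate(\sigma_{s-1},\sigma_s)\quad(1\le s<t).
\]
Its \emph{end} is $y_t$. For $0\le s<t$, we have $y_s\in Y_{\sigma_s}$ by~\eqref{eq:gate}. Hence $u\approx e_{\sigma_s}$, and $u$ is a normal of $Y_{\sigma_s}$, outgoing at $y_s$ and incoming at $y_{s+1}$. Note also that $t\le\kappa(\sigma)-\kappa(\sigma_0)+1$.

\begin{lemma}\label{lem:structure}
The front $\Gamma_\sigma$ can be cut at finitely many points so that each remaining part either lies on an offset $\gamma_t$ with $|t|\le\kappa(\sigma)$, or consists of ends of rays with a common source and a common sequence of states.
\end{lemma}
\begin{proof}
We use induction on $|A|$. If $A$ is a single cluster, then $Y_\sigma$ is finite and rays of length $1$ suffice.

Otherwise, choose semialgebraically for each $x\in\Gamma_\sigma$ a nearest point $y\in Y_\sigma$ and a rule $r$ with $y\in Z_r$. Cut the front so that on each part the rule and its active constraints are fixed, and $y$ either is constant or moves regularly and injectively along a smooth curve $\beta$. If $y$ is constant, it is a source, and we have rays of length $1$.

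Suppose that $y$ moves. Then $x-y$ is perpendicular to $\beta$. Some constraint is active, because $y$ is not interior to $Y_\sigma$. If $U\cap Q$ is active, then after further cuts $\beta$ lies on an arc $\gamma$, and $x\in\gamma_{\pm1}$.

Otherwise a child $\tau$ is active. Let $z\in Y_\tau$ be nearest to $y$. No point of $\beta$ is closer than $1$ to $z$, so $y-z$ is perpendicular to $\beta$, and $x-y=\pm(y-z)$. The minus sign would give $e_\sigma\approx-e_\tau$, against the angle condition. Thus $x-y=y-z$ and $e_\tau\approx e_\sigma$. By the angle condition again, no second child is active, so $y\in\Gate(\tau,\sigma)$.

After further cuts, $\beta$ lies in one part of $\Gamma_\tau$. If this part consists of ends of rays, then these rays extend by one step to $x$. If it lies on $\gamma_t$, we may cut so that $y=q+t\nu(q)$ with $q$ depending smoothly on $y$. Then $\nu(q)$ is perpendicular to $\beta$, so $x\in\gamma_{t\pm1}$.
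\end{proof}

The \emph{carrier} of a part is the offset in the first case, and the circle $S(w,t)$ given by the source and the length of the rays in the second.

\begin{lemma}\label{lem:source}
Let $w\notin\PP$ be a non-special source of $\sigma$, and let $w\in Z_r$. For each child that is active at $w$, choose two curves that contain its front immediately to the left and immediately to the right of $w$. Then $w$ is a vertex of two curves chosen for different children, or a vertex of an arc and a chosen curve that is not an offset.
\end{lemma}
\begin{proof}
A source has infinitely many outgoing normals, so $Z_r$ contains no smooth curve through $w$. If $U\cap Q$ is active, choose for it all arcs through $w$. There is at least one, and by (O1) they coincide near $w$ with a smooth curve that lies in $U\cap Q$.

At least two constraints are active. Indeed, if none or only $U\cap Q$ were active, $Z_r$ would contain a smooth curve through $w$. If only a child $\tau$ were active, $Z_r$ would contain, near $w$, the unit circle about a point of $Y_\tau$ nearest to $w$.

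Suppose that $w$ is not a vertex of any two curves chosen for different constraints. Then all chosen curves coincide near $w$ with one smooth curve. This curve coincides locally with the front of each active child, so near $w$ it lies in $Z_r$, a contradiction. Thus $w$ is a vertex of two such curves. They are not both offsets, because $w$ is not special.
\end{proof}

\subsection{Counting the sources}
Put $\eps=1/(20k^2)$. A \emph{normal at $x$} is a unit normal of an arc through $x$, or an outgoing or incoming normal at $x$ of some set $Y_\sigma$. A point of the window is \emph{sharp} if it has two normals whose lines form an angle greater than $\eps$.

\begin{lemma}\label{lem:sharp}
The window has $2^{O(k)}$ sharp points.
\end{lemma}
\begin{proof}
Let $\theta=\eps/10$. Divide the window and the circle of directions into $k^{O(1)}$ classes of diameter at most $\theta$. For each sharp point $x$, fix two normals $u_1,u_2$ that make it sharp. Record the classes of $x$, $u_1$ and $u_2$. For each of the two normals, also record the arc, or the state and the kind of normal, that it comes from. There are $2^{O(k)}$ possible records.

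If $x'\ne x$ had the same record, then by Lemma~\ref{lem:normals} both $u_1$ and $u_2$ would be within an angle $\arcsin(2\theta)$ of the line perpendicular to $x'-x$. Their lines would form an angle of at most $5\theta<\eps$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:count}
The states of the window have $2^{O(k)}n_\omega$ sources in total.
\end{lemma}
\begin{proof}
Call a source a \emph{seed} if it is special, is sharp, or belongs to $\PP$. There are $2^{O(k)}n_\omega$ seeds. Let $w$ be a source of $\sigma$ that is not a seed, and apply Lemma~\ref{lem:source} with the carriers as chosen curves.

Suppose that two children $\tau,\tau'$ are active. Then $w$ has normals nearly equal to $e_\sigma$, $e_\tau$ and $e_{\tau'}$. As $w$ is not sharp, the vectors $e_\sigma,-e_\tau,-e_{\tau'}$ are within $\eps+O(\sqrt\eta)$ of one line. Two of them then violate the angle condition.

So $w$ is a vertex of an arc and a carrier $S(w',t)$ of an active child $\tau$. Here $w'$ is a source of a state $\sigma'$ with $\kappa(\sigma')\le\kappa(\sigma)-t$. The vector $u=(w-w')/t$ is a limit of directions of rays of $\tau$, so it is a normal both at $w$ and at $w'$. Moreover $u\approx e_{\sigma'}$ and $u\approx e_\tau$. The latter shows that $-u$ forms an angle of at least $\pi/4-O(\sqrt\eta)$ with $e_\sigma$.

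Repeat the argument with $w'$ and $\sigma'$ until a seed is reached. This gives points $w_0,\dots,w_m=w$, of which only $w_0$ is a seed, with
\[
w_j=w_{j-1}+t_ju_j,\qquad t_1+\dots+t_m\le k,
\]
where $w_j$ is a vertex of $S(w_{j-1},t_j)$ and an arc $\gamma^j$. For $1\le j<m$, both $u_j$ and $u_{j+1}$ are normals at the non-sharp point $w_j$. By the previous paragraph they are not close to opposite, so they form an angle of at most $\eps$.

Take $u^*$ within an angle $\eps$ of $u_1$, from a fixed set of $O(1/\eps)$ directions. Put $s_j=t_1+\dots+t_j$. Each $u_j$ is within an angle $k\eps$ of $u^*$. Therefore
\begin{equation}\label{eq:near}
|w_j-(w_0+s_ju^*)|\le k^2\eps=1/20 ,
\end{equation}
and the normal line of $\gamma^j$ at $w_j$ is within an angle $(k+1)\eps\le1/10$ of $u^*$.

Now fix $w_0$ and $u^*$, and consider all sequences obtained with them. We claim that each arc $\gamma$ occurs with at most one value of $s_j$. If it occurred with two values, then by~\eqref{eq:near} it would have a chord within an angle $\arcsin(1/10)$ of the line of $u^*$. But the tangent of $\gamma$ varies by at most $\pi/4$, so all its tangents form an angle of at least $\pi/2-1/10-\pi/4$ with that line. This contradicts the mean value theorem.

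The numbers $s_j$ are strictly increasing. So the \emph{set} $\{\gamma^1,\dots,\gamma^m\}$ determines the whole sequence of pairs $(\gamma^j,t_j)$, and there are $2^{O(k)}$ such sets. Given this sequence, each $w_j$ is determined by $w_{j-1}$ up to $O(1)$ choices. Thus each seed accounts for $2^{O(k)}$ sources.
\end{proof}

\subsection{Counting the breakpoints}
A point of $\Gamma_\sigma$ is a \emph{breakpoint} if it is an endpoint, is special, or has no neighborhood in $\Gamma_\sigma$ contained in a single curve.

\begin{lemma}\label{lem:size}
Every front in the window has $2^{O(k)}n_\omega$ breakpoints.
\end{lemma}
\begin{proof}
A breakpoint of $\Gamma_\sigma$ that is neither special nor an endpoint is a vertex of the carriers on its two sides, and these are not both offsets. By Lemma~\ref{lem:count}, there are $2^{O(k)}n_\omega$ vertices of an offset and a circle $S(w,t)$ with $w$ a source and $t\le k+1$. It remains to count the breakpoints that have ends of rays on both sides, on two different circles. We use the coordinates of $\sigma$.

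\smallskip\noindent\emph{Beams.}
The directions of the rays of $\sigma$ lie in an interval $J$ of unit vectors $u\approx e_\sigma$. Let $\tau,\tau'$ be consecutive states of such a ray, so that $e_\tau\approx e_{\tau'}\approx e_\sigma$. Let $\rho$ be another tight child in a rule of $\tau'$ that has $\tau$ as a child. By the angle condition, $e_\rho$ forms an angle of at least $\pi/4-O(\sqrt\eta)$ with the line of $e_\sigma$.

For a source $w$ and $1\le s\le k$, the chords of $\{w+su\mid u\in J\}$ are nearly perpendicular to $e_\sigma$. So this set meets $\Gamma_\rho$ at most once. Also, its intersection with the interior of a set $U\cap Q$ has $O(1)$ components. Hence, for each source $w$, we can cut $J$ into $2^{O(k)}$ open intervals $I$ such that on each of them the truth of $w+su\in\Gate(\tau,\tau')$ is constant, for all $s$ and all such pairs $\tau,\tau'$.

Call $\{w+tu\mid u\in I\}$ a \emph{beam} if some ray of $\sigma$ has source $w$, length $t$ and direction in $I$. Assign to the beam the states $\sigma_0,\dots,\sigma_{t-1}$ of one such ray. The number $N$ of beams is $2^{O(k)}n_\omega$.

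For every $u\in I$, the points $y_s=w+su$ with $1\le s<t$ lie in the gates of this sequence. By~\eqref{eq:gate}, $y_s\in Y_{\sigma_s}$ for all $s<t$, so no point of the beam is above $\Gamma_\sigma$.

Moreover, if $y_t\in\Gamma_\sigma$, then $y_t$ is the end of a ray with the assigned states. Indeed, let $1\le s<t$ and suppose that $d(y_{s+1},Y_{\sigma_s})=1$. Then $y_s$ is not interior to $Y_{\sigma_s}$, and since the gate is open, \eqref{eq:gate} forces $d(y_s,Y_{\sigma_{s-1}})=1$. Downward induction gives the statement.

\smallskip\noindent\emph{Rays with the same states do not cross.}
Consider two rays of $\sigma$ with the same states, with points $y_s,y_s'$ and directions $u,u'$. Assume that their sources differ and that their ends differ. Put $z_s=y_s'-y_s$.

No $z_s$ is zero. For suppose that $y_s=y_s'$ with $0<s<t$. By~\eqref{eq:gate}, $Y_{\sigma_s}$ contains near $y_s$ the unit disk centered at $y_s-u$. So $u$ is its only outgoing normal at $y_s$, whence $u'=u$ and the sources coincide.

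By Lemma~\ref{lem:normals}, each $z_s$ is nearly horizontal. Adding the inequalities $|y_{s+1}-y_s'|^2\ge|y_{s+1}-y_s|^2$ and $|y'_{s+1}-y_s|^2\ge|y'_{s+1}-y'_s|^2$ gives $\langle z_s,z_{s+1}\rangle\ge0$. Thus all $z_s$ point to the same side, and the two ends have the same left-to-right order as the two sources.

\smallskip\noindent\emph{The envelope.}
The \emph{span} of a beam is the smallest closed interval containing the abscissas at which the beam meets $\Gamma_\sigma$. Two beams with the same assigned states have spans with disjoint interiors. For different sources we have just shown this, and for equal sources the intervals $I$ are disjoint. There are at most $g=2^{O(k^2)}$ sequences of states, so every abscissa is interior to at most $g$ spans.

Discard the beams whose span is a single point and restrict the others to their spans. Each breakpoint that remains to be counted separates two pieces of their upper envelope. If $N\le g$, Claim~\ref{cl:ds} bounds the number of pieces by $O(N\log g)$. Otherwise cut the axis at every $g$-th endpoint of a span. This gives $O(N/g)$ open intervals, each meeting $O(g)$ spans, so the bound is again $O(N\log g)$. Finally, $N\log g=O(k^2N)=2^{O(k)}n_\omega$.
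\end{proof}

\section{Solving the decision version}\label{sec:decision}

We now implement DStep~3. For each state $\sigma=(A,Q,Q')$, in order of increasing $|A|$, we determine whether $Y_\sigma$ is empty. If $\sigma$ is tight and $Y_\sigma\ne\emptyset$, we also store the sorted list of breakpoints of $\Gamma_\sigma$.

For each \emph{piece} between consecutive breakpoints we store a \emph{label}, which is a curve containing the piece. A label is an offset $\gamma_t$ with $|t|\le\kappa(\sigma)$, or a circle of integer radius at most $\kappa(\sigma)+1$ whose center has a description of size at most $c|A|$, for a suitable constant $c$. A piece has no special point in its interior, so a formula of constant size defines it from its label and its endpoints.

Rules with a child $\tau$ such that $Y_\tau=\emptyset$ are discarded. The remaining loose children impose no restriction inside $Q$.

\paragraph{(a) Slabs.}
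Consider a rule $r$. The vector $e_\sigma$, if defined, and the vectors $e_\tau$ of the tight children span at most six lines. From a fixed finite set, pick a direction $a$ that forms an angle of at least $\pi/20$ with each of these lines. The front of each tight child is monotone in direction $a$. Its projection to this direction covers that of $Q$, because $\sqrt\eta$ is much larger than $\eta$.

Merge the breakpoints of the children in direction $a$, and draw through each of them the line perpendicular to $a$. This cuts $Q$ into closed slabs, in each of which every tight child is represented by a single piece. The non-empty intersections $Z_1,\dots,Z_m$ of $Z_r$ with the slabs therefore have constant complexity, and $m=2^{O(k)}n_\omega$. This tells us whether $Y_\sigma$ is empty, which is all we need if $\sigma$ is loose.

If $A$ is a single cluster, we take as $Z_1,\dots,Z_m$ its points in $Q$, sorted perpendicularly to $e_\sigma$ when $\sigma$ is tight.

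\paragraph{(b) One envelope per rule.}
Use the coordinates of $\sigma$, orient $a$ to the right, and number the slabs accordingly. Let $F_i=\max_{y\in Z_i}g_y$. We claim that
\begin{equation}\label{eq:monge}
i<j,\quad\xi<\xi',\quad F_j(\xi)\ge F_i(\xi)\qquad\Longrightarrow\qquad F_j(\xi')\ge F_i(\xi').
\end{equation}
Let $y'\in Z_j$ attain $F_j(\xi)$ and let $y\in Z_i$ attain $F_i(\xi')$. Then $g_{y'}(\xi)\ge g_y(\xi)$, and it suffices to show the same inequality at $\xi'$. This is clear if $y=y'$ or if the two graphs do not meet. Otherwise they meet at a point equidistant from $y$ and $y'$, so $y'-y$ is nearly horizontal. Since $\langle a,y'-y\rangle\ge0$, the point $y'$ is to the right of $y$, and $g_{y'}-g_y$ is increasing. This proves~\eqref{eq:monge}.

If ties go to the larger index, the functions $F_i$ thus appear on their upper envelope in order, each at most once. We compute the envelope with $O(m)$ primitives by the usual stack algorithm for lines sorted by slope.

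\paragraph{(c) Combining the rules.}
Merge the subdivisions of the envelopes of all rules for $\sigma$. In each resulting interval, $f_\sigma$ is the maximum of $2^{O(k)}$ functions $F_i$ of constant complexity, and we compute it by brute force. This cuts $\Gamma_\sigma$ into $2^{O(k)}n_\omega$ parts, each coming from one set $Z_i$.

\paragraph{(d) Labels.}
After $O(1)$ further cuts in each part, a nearest point in $Z_i$ either is constant or moves along an arc or along a piece of a child. This is seen as in the proof of Lemma~\ref{lem:structure}. If the point moves, the part lies on the next offset or on a concentric circle, which we take as its label.

If the point is constant, it is a source $w$, and the label is $S(w,1)$. If $w$ is special or belongs to $\PP$, it has a description of constant size. Otherwise we apply Lemma~\ref{lem:source} with the stored labels as chosen curves, and describe $w$ as one of the $O(1)$ vertices of two curves. At most two labels are involved, and they belong to different children, whose families are disjoint subsets of $A\setminus\{U\}$. So the description has size at most $c(|A|-1)+O(1)\le c|A|$.

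Finally, cut the parts at the special points, and delete every non-special interior cut that is not a vertex of its two labels. By (O1) and (O2), the cuts that remain are exactly the breakpoints. If one of the parts merged into a piece is labeled by a circle, then this circle contains the piece by (O2). Otherwise each of the labels contains the piece by (O1). Every breakpoint is an endpoint, a special point or a vertex of two labels, and we describe it as such.

\medskip
By Lemma~\ref{lem:size}, the stored front has size $2^{O(k)}n_\omega$. Every temporary object is defined by $O(1)$ stored objects, so all tests are primitives. Thus a window is processed with $2^{O(k)}n_\omega$ primitives.

\begin{theorem}\label{thm:decision}
After preprocessing in $O(n\log n)$ time, \dconnected can be solved in $2^{O(k)}n$ time for any $\delta$ given as a real or an algebraic number.
\end{theorem}
\begin{proof}
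The vectors $e_\sigma$ come from a finite set that depends only on $\eta$. In the preprocessing we compute an MST of $\PP$, and sort $\PP$ along the two axes and perpendicularly to each of these vectors.

Let $\delta>0$, $k\ge1$ and $\PP\ne\emptyset$, and take $\delta_0=\delta$. We find the clusters and the strips by scanning. Radix sort on the indices of the strips then distributes the points to the windows and their cells, preserving the sorted orders. This takes $k^{O(1)}n$ primitives and other operations. DStep~3 uses $2^{O(k)}\sum_\omega n_\omega=2^{O(k)}n$ primitives. Lemmas~\ref{lem:primitive} and~\ref{lem:correct} finish this case.

The case $k=0$ is read off the MST. If $\PP=\emptyset$, we use Lemma~\ref{lem:anchor}: for each $i$ and each special point $w\in U_i$, we solve the instance in which $U_i$ is replaced by the fixed point $w$. For $\delta=0$, we check that $|\PP|\le1$ and that all regions have a common point, equal to the point of $\PP$ if there is one. This is an existential formula of size $O(k)$, decided as in Lemma~\ref{lem:primitive}.
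\end{proof}

\section{The parametric version}\label{sec:param}

We first test whether $\delta^*=0$, and from now on assume $\delta^*>0$. We maintain an interval $(\delta_m,\delta_M]$ containing $\delta^*$, initially with $\delta_m=0$ and $\delta_M=\infty$. To \emph{compare} an algebraic number with $\delta^*$ is to decide whether it is smaller than $\delta^*$ and to shrink the interval accordingly. By Theorem~\ref{thm:decision}, this takes $2^{O(k)}n$ time.

Following Megiddo~\cite{Megiddo}, we simulate the decision algorithm for $\delta$ slightly smaller than $\delta^*$. By Lemma~\ref{lem:primitive} and binary search, a primitive costs $O(k)$ comparisons. At the end, the simulated run is valid for every $\delta\in(\delta_m,\delta_M)$. Its answer is \textsl{FALSE}, since $\delta_m<\delta^*$. Hence $\delta^*=\delta_M$.

If $\PP=\emptyset$, then $n=k$, and this simulation already takes $2^{O(k)}$ time. So assume $\PP\neq\emptyset$ and $k\ge1$.

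\paragraph{Step 1: fixing the clusters.}
Do a binary search among the edge lengths of the MST of $\PP$. Afterwards the clusters are the same for all $\delta\in[\delta_m,\delta_M)$. If there are more than $5k$, we return $\delta_M$. Otherwise $V$ is fixed.

\paragraph{Step 2: fixing the windows.}
We compute $d(p,v)$ for all $p\in\PP$ and $v\in V$. With a Voronoi diagram for each cluster~\cite{dB}, this takes $O(kn\log n)$ time.

\begin{lemma}
One of the values $d(p,v)$, or $\delta_M$, lies in $[\delta^*,(k+1)\delta^*]$.
\end{lemma}
\begin{proof}
Assume $\delta^*<\delta_M$ and consider the blocks of an optimal placement. In the tree of each block $A$, fix a point $p_A\in\PP$. Let $\lambda$ be the maximum of $d(p_A,v)$ over all blocks $A$ and all $v\in A$. Then $\lambda\le(k+1)\delta^*$. Placing the point of each region of $A$ as close as possible to $p_A$ gives a connected graph for the range $\max\{\lambda,\delta_m\}$. As $\delta_m<\delta^*$, we get $\lambda\ge\delta^*$.
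\end{proof}

Sort the numbers $2^{-j}\lambda$, where $\lambda$ is one of the finite values in the lemma and $0\le j\le\log_2(k+1)+2$. After a binary search among them we have $\delta_M\le2\delta_m$. So we can perform DStep~2 once, with $\delta_0=\delta_m$. This number has a description of constant size.

\paragraph{Step 3: simulating the dynamic program.}
We use a form of Cole's technique~\cite{Cole}. Consider a computation in which a thread may fork into several threads and wait until all of them finish. Say that it has \emph{depth} $h$ if, along every chain of dependencies, the number of comparisons with $\delta^*$ plus the sum of the binary logarithms of the sizes of the forks is at most $h$.

\begin{lemma}\label{lem:cole}
A computation of depth $h$, with at most $M$ threads at any time, can be simulated with $O(h)$ calls to the decision algorithm and $2^{O(k)}hM$ time in addition to its own work.
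\end{lemma}
\begin{proof}
The first thread has weight $1$. A fork divides the weight equally among the new threads, and the parent later resumes with the weight of the last one to finish. In each round, we run all threads until they need a comparison, and we compare the weighted median of their numbers with $\delta^*$. This answers threads holding at least half of the weight, and we halve their weights. The total weight is thus multiplied by at most $3/4$ in each round, while every thread has weight at least $2^{-h}$. So there are $O(h)$ rounds. A weighted median is found with $O(M)$ operations on algebraic numbers.
\end{proof}

We fork over the windows, and in each window we treat the states and rules one after another. To merge sorted lists, we fork over their elements, and each element does a binary search in the other lists. Apart from (b), everything else in Section~\ref{sec:decision} consists of independent tasks with $2^{O(k)}$ primitives each, and of bookkeeping that does not depend on $\delta$. For (b) we use the next lemma, a variant of a standard parallel convex hull algorithm~\cite{AG}.

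\begin{lemma}\label{lem:envelope}
The upper envelope of functions $F_1,\dots,F_m$ satisfying~\eqref{eq:monge} can be computed in depth $O(k\log m)$, with $O(m)$ threads and $O(m\log m)$ primitives and other operations.
\end{lemma}
\begin{proof}
Split the functions into $b=\lceil m^{1/4}\rceil$ consecutive groups of nearly equal size. Compute their envelopes $E_1,\dots,E_b$ recursively and in parallel. These also satisfy~\eqref{eq:monge}. For $i<j$, let $\xi_{ij}$ be the first abscissa at which $E_j\ge E_i$, or $\infty$ if there is none.

Two binary searches decide on which side of $\xi_{ij}$ a given abscissa lies. Testing $b$ abscissas at a time, we locate $\xi_{ij}$ in the subdivisions of $E_i$ and $E_j$ in $O(1)$ rounds, and then find it with $O(1)$ primitives. It is a crossing of two of the original functions or an end of the domain. We do this for all pairs in parallel, with $O(b^3)$ threads.

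Group $j$ is on top from $\max_{i<j}\xi_{ij}$ up to $\min_{i>j}\xi_{ji}$. We find these values by comparing all pairs, trim the envelopes by binary search, and concatenate them. The depth satisfies $h(m)=h(\lceil m/b\rceil)+O(k\log m)$, and each level of the recursion does $O(m)$ work.
\end{proof}

\begin{theorem}\label{thm:main}
\connectivity for $k$ regions and $n-k$ points can be solved deterministically and exactly in $2^{O(k)}n\log n$ time.
\end{theorem}
\begin{proof}
Steps 1 and 2 make $O(k+\log n)$ calls to the decision algorithm and take $2^{O(k)}n\log n$ further time. The computation in Step~3 has depth $2^{O(k)}\log n$, uses $2^{O(k)}n$ threads at a time, and does $2^{O(k)}n\log n$ work. Lemma~\ref{lem:cole} and Theorem~\ref{thm:decision} give the bound.
\end{proof}

An optimal placement can be recovered within the same time. Run the decision algorithm at $\delta^*$, and consider each of the at most $k$ accepted families that are glued into $V$. Our analysis remains valid when rules or points of clusters are deleted. In a window that accepts the family, delete rules one by one as long as it stays accepted; the remaining rules form a single tree. Then halve each cluster repeatedly, keeping the family accepted, until one point is left. What remains is a system of $O(k)$ constraints of constant size. We turn it into one equation as in Lemma~\ref{lem:primitive}, and find a solution with $2^{O(k)}$ operations~\cite[Theorem 13.22]{BPR}.

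For integer input, the cited algebraic algorithms increase bit lengths by a factor of $2^{O(k)}$. On a Turing machine, the running time is therefore $2^{O(k)}$ times a polynomial in the input length.

\begin{corollary}\label{cor:steiner}
A Euclidean bottleneck Steiner tree for $n$ points with at most $k$ Steiner points can be computed in $2^{O(k)}n\log n$ time.
\end{corollary}
\begin{proof}
Let every region be the bounding box of the points. Projecting onto this box does not lengthen any edge, and an unused Steiner point can be put on an input point.
\end{proof}

\section{A lower bound for segments}\label{sec:lower}

The reductions in~\cite{Chambers} start from planar 3SAT. Long segments let us avoid planarity and keep the size linear.

\begin{theorem}\label{thm:lower}
Given a 3SAT formula of size $s$, one can construct in polynomial time an equivalent instance of \dconnected in which all regions are segments, $n=O(s)$, and all coordinates are integers of size $O(s)$.
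\end{theorem}
\begin{proof}
We may assume that each literal occurs at most twice: give each occurrence of a variable its own copy, and link the copies by a cycle of implications~\cite{Tovey}. Let there be $N$ variables and $M$ clauses. Put $\delta=5$, $W=\max\{2N,M\}+1$ and $H=300W+10$.

The set $\PP$ consists of a \emph{frame} and of \emph{tokens}. The frame is formed by the points $(5j,0)$ and $(5j,H)$ for $0\le j\le6W$, and $(0,5j)$ for $0\le j\le H/5$; it is connected. Clause $j$ has the token $(30j,H-10)$. Give the literal $x_i$ the abscissa $60i-30$, and the literal $\bar x_i$ the abscissa $60i$. The occurrences of a literal with abscissa $a$ get distinct signs $\pm$, and each has the token $(a\pm3,9)$. Every token is at distance more than $5$ from all other points of $\PP$.

Variable $x_i$ has the segment from $(60i-30,5)$ to $(60i,5)$. An occurrence in clause $j$, with token $(a\pm3,9)$, has the segment from $(a\pm5,5)$ to $(30j,H-5)$.

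Along the segment of an occurrence, the abscissa changes by at most $1/10$ per unit of height. So the only tokens within distance $5$ of it are its own token and the token of its clause, and no point is adjacent to both. A point on the segment of $x_i$ can be adjacent only to tokens of $x_i$ or of $\bar x_i$, and not to both kinds.

Suppose that the formula is satisfied. For each true literal, with abscissa $a$, place the point of its variable at $(a,5)$ and the points of its occurrences at their upper ends. Place the points of all other occurrences at their lower ends. Every placed point is adjacent to the frame and every token is adjacent to a placed point, so the graph is connected.

Conversely, in a connected placement every token is adjacent to a placed point. Make a literal true if the point of its variable is adjacent to one of its tokens, and complete the assignment arbitrarily. The token of a clause is adjacent to the point of one of its occurrences. The token of that occurrence must then be adjacent to the point of its variable, so the literal is true.
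\end{proof}

The \emph{weak exponential time hypothesis} states that, for every $\eps>0$, 3SAT on formulas of size $s$ cannot be solved in $2^{O(s^{1-\eps})}$ time; see~\cite{Bartlmae,MIT}.

\begin{corollary}
Under the weak exponential time hypothesis, \dconnected for segments cannot be solved in $2^{O(k^{1-\eps})}n^{O(1)}$ time for any $\eps>0$.
\end{corollary}

The original exponential time hypothesis would even exclude $2^{o(k)}n^{O(1)}$. Refutations of it were announced in October 2026 (see~\cite{MIT}), so we do not rely on it.

\section{Conclusions}\label{sec:conclusions}

\connectivity can be solved in $2^{O(k)}n\log n$ time for all planar regions of constant complexity. The dependence on $n$ is optimal for fixed $k$, and the exponent is conditionally optimal up to a factor $k^{o(1)}$. These are two separate lower bounds. They exclude neither $2^{o(k)}n^{O(1)}$ nor $O(n\log n)+2^{O(k)}n$, and we obtain the latter only for the decision version. Our reduction also does not apply to bottleneck Steiner trees, where the exponent may well be smaller.

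Lemma~\ref{lem:count} uses that there are only $O(k)$ arcs. We do not know whether the problem is fixed-parameter tractable for polygonal regions with many sides. Our arguments also depend on the plane, whereas the algorithm of~\cite{CG} extends to segments in any fixed dimension. It would be interesting to handle general regions in three dimensions.

\end{document}
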